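\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ee}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\el}{\mathrm{el}}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{2-reflective modular forms: A local densities approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an even lattice of signature $(2,n)$, $n\geq 3$, is $2$-reflective if and only if an explicit linear system, whose coefficients are products of local densities, has a nonzero non-negative solution. We solve this system for $3\leq n\leq 7$. Together with Wang's list for $n\geq 8$, this completes the classification of $2$-reflective lattices.
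\end{abstract}

\maketitle

\section{Introduction}
An even lattice $M$ of signature $(2,n)$, $n\geq3$, is \emph{$2$-reflective} if some non-constant holomorphic modular form for a finite index subgroup of $\Orth^+(M)$ has all its zeros on the mirrors $r^\perp$ of $(-2)$-vectors $r\in M$. The problem of finding these lattices goes back to Gritsenko and Nikulin \cite{GN98}, who constructed many examples \cite{GN18}.

Ma \cite{Ma} proved finiteness for $n\geq7$. Using Jacobi forms, Wang \cite{W1} showed that for $n\geq 15$, $n\neq19$, only the two unimodular lattices with $n=18,26$ occur. He then determined the $2$-reflective lattices $2U\oplus L(-1)$ for which $L$ has roots, leaving open the case without roots \cite{W2}. In \cite{W3} he proved finiteness for $n\geq5$ and showed that there are exactly forty-two $2$-reflective lattices with $n\geq8$. Li and Wang \cite{LW} recently proved finiteness of reflective forms with bounded multiplicities for all $n\geq 3$.

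Here we classify the remaining range $3\leq n\leq7$, with no hypothesis on the lattice or on the multiplicities. Put $q(x)=-(x,x)/2$, and call $r$ a \emph{root} if $q(r)=1$. We describe $M_p=M\otimes\ZZ_p$ by its form $q$. The forms $xy$, $x^2+xy+y^2$ and $\sum a_ix_i^2$ are written $H$, $E$ and $[a_1,a_2,\dots]$, and juxtaposition means orthogonal sum. We use the following conditions, where $N$ is a power of $p$.
\begin{itemize}
\item $(N)$: the level of $M_p$ divides $N$.
\item $(\el)$: the group $M_2^\vee/M_2$ is killed by $2$.
\item $(N;a_1,\dots)$ or $(\el;a_1)$: $M_p\cong K[a_1,\dots]$, where $K$ satisfies $(N)$ or $(\el)$.
\item $\{K\}_p$: $M_p\cong K$.
\end{itemize}
A product of conditions imposes both. The letters $\ep,\ep'$ denote $p$-adic units, and $\omega,\omega'$ denote arbitrary $2$-adic units congruent to $3$ modulo $4$.

\begin{theorem}\label{main}
An even lattice $M$ of signature $(2,n)$ with $3\leq n\leq7$ is $2$-reflective if and only if the following hold.
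\begin{enumerate}
\item $M$ has a root and spans the same rational space as one of the $32$ maximal lattices $M^0$ of Table \ref{T1}.
\item Either $M$ is maximal, or it satisfies one of the conditions in that row and is maximal at every prime which this condition does not involve.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The $2$-reflective lattices. Each label begins with $n$.}\label{T1}
\small
$\begin{array}{l|l|l}
&M^0(-1)&\text{conditions}\\ \hline
7a&2U\oplus D_4\oplus A_1&(\el)\\
7b&2U\oplus D_5&\{H^2E[1,1,6]\}_2\\
7c&2U\oplus 2A_2\oplus A_1&(3)\\
7d&2U\oplus A_4\oplus A_1&\\
7e&2U\oplus A_5&\\ \hline
6a&2U\oplus D_4&(4)\\
6b&2U\oplus 2A_2&(3),\ (3;-9)\\
6c&2U\oplus A_4&(5)\\
6d&2U\oplus A_3\oplus A_1&\\
6e&2U\oplus A_2\oplus 2A_1&(3)\\ \hline
5a&2U\oplus 3A_1&(4),\ (4;4\omega),\ (3)\\
5b&2U\oplus A_3&(2;6),\ (2;-8)\\
5c&2U\oplus A_2\oplus A_1&(3),\ (3;-9)\\
5d&2U\oplus L_{36}&(3)\\
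5e&2U\oplus L_{50}&(5)\\
5f&2U\oplus L_{56}&\\ \hline
4a&2U\oplus A_2&(9),\ (2)\times(3)\\
4b&2U\oplus A_2(2)&(4),\ (\el)\times(3)\\
4c&2U\oplus 2A_1&(8),\ (4;4\omega),\ (4;4\omega,4\omega'),\ (3),\ (3;-9)\\
4d&2U\oplus\left(\begin{smallmatrix}4&1\\1&4\end{smallmatrix}\right)&(3),\ (5)\\
4e&2U\oplus\left(\begin{smallmatrix}4&2\\2&6\end{smallmatrix}\right)&\{HE[-2,-2]\}_2,\ (5)\\
4f&2U\oplus\langle4\rangle\oplus\langle6\rangle&(3)\\
4g&U\oplus K_{28}&(2)\\ \hline
3a&2U\oplus\langle2\rangle&(16),\ (8;-16),\ (9),\ (3;-27),\ (7),\ (4)\times(3),\\
&&\{HE[20]\}_2\times(3),\ (\el)\times\{H[1,1,-9]\}_3,\ (\el)\times(5)\\
3b&2U\oplus\langle4\rangle&(8),\ (8;8\omega),\ (4;40),\ (\el;2)\times(3),\ (5)\\
3c&2U\oplus\langle6\rangle&(9),\ (5),\ \{HE[28]\}_2\times(3),\ \{HE[28]\}_2\times(3;-9)\\
3d&2U\oplus\langle10\rangle&(3),\ (5)\\
3e&U\oplus\langle-4\rangle\oplus A_2&(9),\ (2;-2)\\
3f&U\oplus\langle-6\rangle\oplus 2A_1&(4),\ (4;4\omega),\ (\el)\times(3),\ (\el)\times(3;-9)\\
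3g&U\oplus\langle-12\rangle\oplus A_2&(2;-6)\times(3)\\
3h&U\oplus K_{72}&(\el)\\
3i&U\oplus K_{200}&
\end{array}$
\end{table}

In the table, $L_m$ and $K_m$ are maximal even lattices of determinant $\pm m$. The lattices $L_{36},L_{50},L_{56}$ are positive ternary, and the only prime at which they are anisotropic is $3,5,2$ respectively. The lattice $K_{28}$ is anisotropic of signature $(3,1)$. The lattices $K_{72}$ and $K_{200}$ have signature $(2,1)$ and are anisotropic at $\{2,3\}$ and $\{2,5\}$.

Many of these lattices contain no hyperbolic plane, so we do not work with Borcherds products. The proof rests on the following criterion.

\begin{theorem}[Theorem \ref{crit}]
A nonzero invariant effective combination $Z$ of mirrors has a multiple which is the divisor of a modular form if and only if its restriction to every mirror has the same normalized degree as $Z$.
\end{theorem}

Necessity comes from the quasi pull-back and sufficiency from the Hodge index theorem. Siegel's formula makes all the degrees explicit. Reading the weight from the volume of the divisor is an idea of Bruinier \cite{Br}, and restriction to subdomains and passage to overlattices were used for this problem by Ma \cite{Ma}. We also use the main theorem of \cite{W2}, a theorem of Looijenga, and the lists of Nikulin and Vinberg in ranks $3$ and $4$.

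Section \ref{S2} computes local densities, and Section \ref{S3} proves the criterion. Section \ref{S4} finds the maximal $2$-reflective lattices and Section \ref{S5} their sublattices, except in the space $3a$, which is treated in Section \ref{S6}.

\section{Preliminaries: local densities}\label{S2}
Put $\langle x,y\rangle=-(x,y)$ and $V=M\otimes\QQ$. Determinants are taken in absolute value. We use standard facts on $p$-adic lattices \cite{Kn}. Every $M_p$ is a sum of blocks $[p^j\ep]$ and, for $p=2$, $H(2^j)$ and $E(2^j)$. Over $\ZZ_2$,
\begin{equation}\label{rel}
E[\ep]\cong H[5\ep],\quad H(2)[\ep]\cong[1,-1,\ep],\quad H(4)\subset[1,-1],\quad E(4)\subset[1,3].
\end{equation}
All maximal lattices in $V_p$ are isomorphic. By Witt's theorem over local rings, the roots with $\langle r,M_p\rangle=\ZZ_p$ form one $\Orth(M_p)$-orbit.

Let $u_j$ be the rank of the Jordan constituent of scale $p^j$, and put $u=u_0$. Put $D=M_p^\vee/M_p$ and $|p^jD|=p^{N_j}$. Give $M_p$ volume one, let $\ee(x)=e^{2\pi ix}$ on $\QQ_p/\ZZ_p$, and put $g(x)=\int_{M_p}\ee(xq)$. Poisson summation gives, for $0\neq t\in\ZZ_p$,
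\begin{equation}\label{poisson}
g(1/t)=c(V_p,t)\,|D|^{1/2}\varphi(t),\qquad \varphi(t)=|D|^{-1}\sum_{x\in D}\ee(-tq(x)),
\end{equation}
with $|c(V_p,t)|=|t|_p^{1+n/2}$. We have $|\varphi(t)|=|tD|^{-1/2}$, except that $\varphi(t)=0$ if $p=2$ and there is a block $[\ep t/2]$.

For a function $\beta$ on the roots of $M_p$, let $\delta(\beta)$ be its density, that is, its integral for the measure $dx/dq$. Let $\delta_t(\beta,w)$ be the analogous integral over $\{q=1,\ \langle\cdot,w\rangle=t\}$.

\begin{lemma}\label{odd}
Let $p$ be odd, $\beta=1$ and $w$ a root. If $[a_1,\dots,a_u]$ is the unimodular constituent and $m=\lfloor u/2\rfloor$, put $s=\bigl(\frac{(-1)^ma_1\cdots a_u}{p}\bigr)p^{-m}$. Then
\[
(\delta,\delta_0,\delta_1)=\begin{cases}
\bigl(1-s,\ 1+(\frac{-1}p)ps,\ 1+(\frac{-3}p)ps+\tau\bigr)&u\text{ even},\\
(1+s,\ 1-s,\ 1-s)&u\text{ odd},\ p\geq5,\\
(1+s,\ 1-s,\ 1+2s+\tau)&u\text{ odd},\ p=3.
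\end{cases}
\]
Here $\tau=0$ for $p\geq5$. For $p=3$, $\tau=3^{2-u}(\delta'-1)$, where $\delta'$ is the density of roots in the constituent of scale $3$ with its form divided by $3$.
\end{lemma}
\begin{proof}
The number $\delta_t$ is the density with which $w^\perp$ represents $1-t^2/4$. For a unit, this is the usual count modulo $p$. For $p=3$, $t=1$, it is $\sum_{j\bmod 9}\ee(-j/3)g_{w^\perp}(j/9)$. The terms $j=3,6$ give $2s$ for odd $u$ and $0$ for even $u$, and the units $j$ give $\tau$.
\end{proof}

Now let $p=2$. Put $R=M_2\cap2M_2^\vee$, $\lambda=2^{-u}=[M_2:R]^{-1}$ and $\sigma=\sqrt\lambda$. We say that $M_2$ has \emph{type II} if $q(R)\subset2\ZZ_2$, and \emph{type I} otherwise. With $j$ running over $1,3,5,7$, put
\[
s=g(\tfrac12),\quad\gamma=g(\tfrac14),\quad\theta=\sum\ee(-\tfrac j8)g(\tfrac j8),\quad\eta=\sum i^{-j}g(\tfrac j8),\quad\xi=\re\gamma-\eta .
\]
Then $s=\pm\sigma$ in type II and $s=0$ in type I. The function $g$ is multiplicative in the blocks. Its values at $\frac12,\frac14,\frac j8$ are
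\[
H:\ \tfrac12,\ \tfrac14,\ \tfrac18;\qquad E:\ -\tfrac12,\ \tfrac14,\ -\tfrac18;\qquad[\ep]:\ 0,\ \tfrac12(1+i^\ep),\ \tfrac12\ee(\tfrac{j\ep}8).
\]
Hence $\theta=0$ if $u_1$ is even, and $\eta=0$ if $u_1$ is odd.

A root $r\notin R$ is \emph{ordinary}. A root $r\in R$ is \emph{split}, and then $M_2=[1]K$. It belongs to the class $S_1$ if $K$ has type I, and to $S_\pm$ if $K$ has type II with $s(K)=\pm\sigma$. Let $v_1,v_\pm$ be the densities of these classes and $v$ their sum.

\begin{lemma}\label{two}
\begin{enumerate}
\item Ordinary roots have density $1-s$ in type II and $1-\lambda$ in type I. In type I we have $v=\lambda+2\im\gamma+\theta$, and if $u>0$ then $\theta/\sigma=v_+/(1+\sigma)-v_-/(1-\sigma)$.
\item At a split root, $\delta_1=0$. At a root in $S_\pm$, only ordinary roots contribute to $\delta_0$, and they give $2(1\mp\sigma)$. At a root in $S_1$, ordinary roots give $2(1-\lambda)$, $S_1$ gives $2(v-\theta-2\xi)$, and $S_\pm$ give nothing.
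\item At an ordinary root, only ordinary roots contribute to $\delta_1$, and they give $1-2s$. To $\delta_0$ they contribute $1-4\xi$ in type II and $1-2\lambda-4\xi$ in type I, while $S_1$ and $S_\pm$ contribute $2v_1$ and $2v_\pm/(1\pm\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cosets of $R$ other than $R$ contribute nothing to $g(\frac14)$ and $g(\frac j8)$.

(1) Ordinary roots are counted modulo $2$. Split roots are counted modulo $8$, so $v=\sum_{j\bmod8}\int_R\ee(j(q-1)/8)$. Also $\theta/4$ is the volume of $\{q\equiv1\}$ minus that of $\{q\equiv5\}$ modulo $8$ in $R$. On a coset $x+2M_2$ with $q(x)\equiv1\bmod4$, these two sets are distinguished by the parity of $q(y)+\langle x,y\rangle/2$, $y\in M_2$. For $u>0$ we may take $x$ to be a root. The mean of the corresponding sign is then $s(x^\perp)$, which gives the last formula.

(2) Since $\langle r,M_2\rangle=2\ZZ_2$, the number $\delta_0$ is twice a density in $K$. Apply (1) to $K$, noting that a split root of $K$ lies in $S_1$.

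(3) Roots outside $R\cup(r+R)$ are counted modulo $2$. They give $1-2s$ for $t=1$ and $1-4\lambda$ for $t=0$. Choose $x$ with $\langle r,x\rangle=1$ and let $K$ be the complement of $r,x$. Then $r^\perp=[4q(x)-1]K$. Roots in $(r+R)\cap r^\perp$ are therefore counted by the congruence $q(y)\equiv2-4q(x)\bmod8$ on $K\cap R$. Expanding it in characters gives $4\lambda-4\xi$ in type II and $2\lambda-4\xi$ in type I. The split contributions follow from (2) by counting orthogonal pairs in both orders.
\end{proof}

\section{A criterion for 2-reflectivity}\label{S3}
A \emph{multiplicity function} is an even locally constant function $\beta$ from the roots of $\widehat M=\prod M_p$ to $\QQ$. Put $Z(\beta)=\frac12\sum_r\beta(r)\,r^\perp$, summed over the roots of $M$. After symmetrization, a $2$-reflective form is modular for $\Orth^+(M)$. Its divisor is then some $Z(\beta)$, by strong approximation for $\operatorname{Spin}(V)$ and $\operatorname{Spin}(r^\perp)$. For the same reason the roots of $M$ are dense among those of $\widehat M$.

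Let $Y$ be the modular variety of a sufficiently small neat congruence subgroup, and $\cL$ the class of weight one on its Baily--Borel compactification. Put $\deg Z=Z\cdot\cL^{n-1}/\cL^n$, and define degrees on the subvarieties $w^\perp$ in the same way. Let $\kappa=1+n/2$ and $C_\kappa=(2\pi)^\kappa/\Gamma(\kappa)$.

Siegel's formula says that a weighted sum $\sum_{q(x)=m}\phi(x)x^\perp$ has degree $C_\kappa m^{\kappa-1}(\det M)^{-1/2}$ times the adelic density of $\phi$ on $\{q=m\}$; see \cite{Si}, and \cite{BK,Ku} for this normalization. It holds for $n\geq2$. Thus, with adelic densities,
\begin{equation}\label{k}
k:=\deg Z(\beta)=\frac{C_\kappa\,\delta(\beta)}{2\sqrt{\det M}}.
\end{equation}
Let $w\in M^\vee$ with $q(w)=m>0$. A mirror $r^\perp\neq w^\perp$ meets $w^\perp$ only if $\langle r,w\rangle^2<4m$. By Siegel's formula for $w^\perp$, the mirrors with $|\langle r,w\rangle|=t$ cut out a divisor of degree
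\begin{equation}\label{kt}
k_t(w)=|\{\pm t\}|\;\frac{C_{\kappa-1/2}\,(1-t^2/4m)^{(n-1)/2}\,\delta_t(\beta,w)}{2\sqrt{2m\det M}}.
\end{equation}

For a root $r$ this defines $k_0(r)$ and $k_1(r)$. We also need a boundary term. The boundary of a mirror has codimension one only if $r^\perp\cong(M_2(\QQ),\det)$, that is, only in the space $3a$. There we put
\begin{equation}\label{k2}
k_2(r)=24\iint\beta(r+xy^{\mathsf T})\,dx\,dy .
\end{equation}
Here $x\in\mathbb A_f^2$, and $y$ runs over the primitive vectors of $\widehat\ZZ^2$ with the probability measure. This is the integral of $\beta(r+\cdot)$ for the invariant measure on the isotropic cone of $r^\perp$ which gives $M_2(\widehat\ZZ)$ mass $24$. In all other spaces $k_2=0$.

\begin{lemma}\label{restr}
The restriction of the class of $Z(\beta)$ to the mirror of $r$ has degree $k_0(r)+k_1(r)+k_2(r)-\beta(r)$. For $n=3$, the divisor $Z(\beta)$ is $\QQ$-Cartier outside finitely many boundary points.
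\end{lemma}
\begin{proof}
The normal bundle of a mirror is $\cL^{-1}$. This settles everything outside the space $3a$.

In that space take Siegel coordinates $(Z_1,Z_2,Z_3)$ with $r^\perp=\{Z_2=0\}$. Let the boundary curve of the isotropic plane $\{xy^{\mathsf T}:x\in\QQ^2\}$ be $\im Z_3=\infty$. The mirrors near it belong to the roots $r+xy^{\mathsf T}$, and have equations $2Z_2+x_1Z_1+x_2=0$. There are $4\int\beta(r+xy^{\mathsf T})dx=:2h_y$ of them per period parallelogram on average. A product of Jacobi theta functions with these zeros has index $h_y$. After multiplication by $e^{2\pi ih_yZ_3}$, a power of it is invariant under the integral unipotent group. It is therefore a local equation for a multiple of $Z(\beta)$.

Hence the restriction contains the boundary curve of the mirror with order $h_y$ in $e^{2\pi iZ_3}$. On a product $X(N)\times X(N)$ of modular curves, these boundary curves together have degree six times the mean of $h_y$. The transposed family of planes contributes the same amount, and the total is \eqref{k2}.
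\end{proof}

\begin{theorem}\label{crit}
Let $\beta\geq0$ be a nonzero multiplicity function. A positive multiple of $Z(\beta)$ is the divisor of a modular form if and only if
\begin{equation}\label{eq}
\beta(r)+k=k_0(r)+k_1(r)+k_2(r)\qquad\text{for every root }r\in\widehat M .
\end{equation}
The weight is then the same multiple of $k$.
\end{theorem}
\begin{proof}
If $Z=Z(\beta)$ is proportional to $\cL$, then $Z\sim k\cL$, and Lemma \ref{restr} gives \eqref{eq}.

Conversely, assume \eqref{eq}. Cut the compactification by $n-2$ general sections of a high power of $\cL$, to get a surface $\Sigma$. For $n\geq4$ it lies in $Y$. For $n=3$ it is normal, and $Z$ is $\QQ$-Cartier along it. Let $\Delta$ be the restriction of $Z-k\cL$ to $\Sigma$. Then $\Delta\cdot\cL=0$ by \eqref{k}, and $\Delta\cdot Z=0$ by \eqref{eq}. So $\Delta^2=0$, and by the Hodge index theorem $\Delta$ is numerically trivial on a resolution of $\Sigma$.

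The map $H^2(Y,\QQ)\to H^2(\Sigma\cap Y,\QQ)$ is injective by the Lefschetz theorem for smooth quasi-projective varieties \cite{GM}. Thus $Z-k\cL$ vanishes in $H^2(Y,\QQ)$. On a smooth compactification it is therefore homologous to a combination of boundary divisors. Property (T) gives $H^1(Y,\QQ)=0$, so $Z-k\cL$ is torsion in $\operatorname{Pic}Y$. The resulting section is a modular form by the Koecher principle.
\end{proof}

For example, for $2U\oplus E_8(-1)$ equation \eqref{eq} reads $1+252=165+88$.

We call a nonzero $\beta\geq0$ satisfying \eqref{eq} a \emph{solution}. A solution, extended by zero, is a solution for every even overlattice. Since \eqref{eq} is linear and $\Orth(\widehat M)$-equivariant, we may average a solution over $\Orth(\widehat M)$. It then depends only on the $2$-adic component of the root. In particular, \emph{the same $2$-adic function remains a solution when $M$ is enlarged at odd primes}.

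Let $z$ be the index of $M_2$ in a maximal lattice. Define the \emph{triple} $(a,b,c)$ of $M$ by
\[
zk=a\,\delta(\beta),\qquad zk_0=b\,\delta_0(\beta,r),\qquad zk_1=c\,\delta_1(\beta,r),
\]
with $2$-adic densities. Thus $a,b,c$ collect the constants and the odd local factors in \eqref{k} and \eqref{kt}. They do not depend on $M_2$. By Lemma \ref{odd} they are given by Dirichlet $L$-values, which we evaluate by generalized Bernoulli numbers. Put
\[
\alpha=b+c-a,\qquad\nu=2b-a,\qquad X=z+4b\xi .
\]

\begin{proposition}\label{sys}
Suppose that $M$ has a root and is not in the space $3a$. If $M_2$ has type II, then $M$ is $2$-reflective if and only if
\begin{equation}\tag{II}
X-\alpha+(2\alpha-\nu)s=0.
\end{equation}
In type I, let $\beta_0,\beta_1,\beta_\pm$ be unknowns for the ordinary roots and for $S_1,S_\pm$, and put $\mu=v_1\beta_1+v_+\beta_++v_-\beta_-$. Then $M$ is $2$-reflective if and only if the system
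\begin{align}
(X-\alpha+\lambda\nu)\beta_0+a\mu&=2b\Bigl(v_1\beta_1+\frac{v_+\beta_+}{1+\sigma}+\frac{v_-\beta_-}{1-\sigma}\Bigr),\tag{O}\\
(X+2b\theta-2bv)\beta_1+a\mu&=\nu(1-\lambda)\beta_0,\tag{S$_1$}\\
z\beta_\pm+a\mu&=\bigl(2b(1\mp\sigma)-a(1-\lambda)\bigr)\beta_0\tag{S$_\pm$}
\end{align}
has a nonzero non-negative solution. Unknowns and equations of empty classes are omitted.
\end{proposition}
\begin{proof}
For functions constant on classes this is \eqref{eq}, by Lemma \ref{two}. The linear operator in \eqref{eq} is symmetric and preserves such functions. So the class average of a solution is a solution.
\end{proof}

\section{Maximal 2-reflective lattices}\label{S4}
Call $M$ \emph{rooted} if each $M_p$ contains $H^2[1]$. Equivalently, $M$ is in the genus of some $2U\oplus L(-1)$ where $L$ has a root. The local condition holds if $u\geq6$. For $p=2$ it also holds if $u=4$ and $S_1\neq\emptyset$.

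\begin{theorem}[Wang {\cite{W1}, \cite[Theorem 1.2]{W2}}]\label{wang}
If $L$ has no roots, a $2$-reflective form on $2U\oplus L(-1)$ has weight $12\beta_0$. The rooted $2$-reflective lattices with $n\leq7$ are those of rows $3a$, $4a$, $4c$, $5a$--$5c$, $6a$--$6e$, $7a$--$7e$ in the second column of Table \ref{T1}, and those with $L=4A_1$, $5A_1$, $A_3\oplus2A_1$.
\end{theorem}

Table \ref{T2} gives the data we need. The column $\beta_*$ is the multiplicity of the split roots when $\beta_0=1$; ``any'' means that every non-negative function on the two classes satisfies the equations. For odd $p\mid\det M$ the last column gives $u$, the sign of $s$ and, for $p=3$, the sign of $\tau$.

\begin{table}[ht]
\caption{Maximal lattices.}\label{T2}
\small
$\begin{array}{l|l|l|l|l}
&M_2&(a,b,c)&\beta_*&\text{odd primes}\\ \hline
7a&H^2E[3,3,3]&(1024/17,\,32,\,28)&9&\\
7c&H^4[1]&(26624/697,\,112/5,\,169/10)&3&3{:}\ 7,-,+\\
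6a&H^2EE(2)&(64,32,32)&&\\
6b&H^4&(224/5,\,320/13,\,1952/91)&&3{:}\ 6,-,+\\
6c&H^3E&(992/17,\,960/31,\,896/31)&&5{:}\ 7,-\\
6e&H^2E[1,1]&(832/23,\,256/13,\,226/13)&3&3{:}\ 7,-,+\\
5a&H^2[1,1,1]&(32,16,16)&\text{any}&\\
5b&H^2E[6]&(48,\,64/3,\,80/3)&&\\
5c&H^2E[1]&(512/13,\,20,\,41/2)&3&3{:}\ 6,-,+\\
5d&H^3[-2]&(96/7,\,320/39,\,256/39)&&3{:}\ 5,-,+\\
5e&H^3[-1]&(256/21,\,208/31,\,208/31)&&5{:}\ 5,-\\
5f&HE[3,3,3]&(512/43,\,6,\,25/4)&3&7{:}\ 6,+\\
4a&H^2E&(40,\,64/5,\,136/5)&&3{:}\ 5,+,+\\
4b&H^2E(2)&(16,8,8)&&3{:}\ 5,-,-\\
4c&H^2[1,1]&(32,16,16)&\text{any}&\\
4d&H^3&(96/7,\,8,\,22/3)&&3{:}\ 5,-,+;\ \ 5{:}\ 5,-\\
4e&H^2[3,7]&(64/5,\,16/3,\,8)&&5{:}\ 5,-\\
4f&H^2[3,2]&(256/23,\,6,\,11/2)&3&3{:}\ 5,-,+\\
4g&HEE(2)&(12,\,16/3,\,20/3)&&7{:}\ 5,-\\
3b&H^2[2]&(16,8,8)&&\\
3c&H^2[3]&(64/5,\,4,\,10)&&3{:}\ 4,+,+\\
3d&H^2[5]&(128/13,\,6,\,4)&3&5{:}\ 4,+\\
3e&HE[-2]&(12,\,16/3,\,20/3)&&3{:}\ 4,-,+\\
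3f&H[1,1,5]&(8,4,4)&\text{any}&3{:}\ 4,-,-\\
3g&HE[-6]&(8,\,8/5,\,32/5)&&3{:}\ 3,+,+\\
3h&E[3,3,3]&(16/5,\,2,\,1)&3&3{:}\ 3,-,+\\
3i&E[3,3,3]&(32/13,\,1,\,2)&1&5{:}\ 3,-
\end{array}$
\end{table}

\begin{theorem}\label{max}
The maximal $2$-reflective lattices with $3\leq n\leq7$ are the lattices $M^0$ of Table \ref{T1}.
\end{theorem}
\begin{proof}
Each row of Table \ref{T2} satisfies Proposition \ref{sys}, and the other five lattices occur in Theorem \ref{wang}. Conversely, let $M$ be maximal, $2$-reflective and not rooted. Then $n\leq5$. For odd $n$ write $\det M=2d$; the integer $d$ is cube-free. We use $\prod_{p>2}(1+p^{-2})=12/\pi^2$.

\smallskip
\emph{Case 1: $M=2U\oplus L(-1)$.} Here $k=12\beta_0$, and one of the following holds.
\begin{itemize}
\item There are no split roots. Then $12=a\delta$, where the $2$-adic density $\delta$ is at most $9/8$.
\item There are roots in $S_\pm$. Then (S$_\pm$) gives $b\geq24/5$.
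\item There are roots in $S_1$. Then $12\beta_0+(1-2bv')\beta_1=\frac{15}8b\beta_0$ with $v'=v-\theta-2\xi$. For $n=4$ we have $v'\leq5/32$, so $b\geq16/5$. For $n=5$ we have $4\mid d$ and $v'=1/8$, so $b\geq4$.
\end{itemize}

Let $n=3$, so that $d>1$ is squarefree. Without split roots, $a\leq32/\sqrt d$, and $\delta$ is $15/16$ for odd $d$ and $3/4$ for even $d$. So $d=2,3$. With split roots, $d\equiv1\bmod4$ and
$b\leq12\prod_{p\mid d}\bigl(1+(\frac{-1}p)p^{-1}\bigr)/\bigl((1+p^{-2})\sqrt p\bigr)$. So $d=5$.

Let $n=4$. The three cases give $\det L\leq49$, $44$ and $100$ respectively. The maximal binary genera without roots in these cases have determinants
\[
12,15,20,35,36,39,44;\qquad 24,40;\qquad 84 .
\]
For $35,36,39,44$ we find $k/\beta_0=32/3,\ 60/7,\ 84/11,\ 20/3$. For $40$ we find $b=14/3$. For $84$ we find $b=10/3$ and $v'=3/32$. All of these fail, which leaves $4b,4d,4e,4f$.

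Let $n=5$. Some $L_p$ is anisotropic with $-d$ a square in $\QQ_p$, and then $p^2\mid d$. We have $a\leq128\pi/(5\sqrt d)$ and $b\leq12\pi/\sqrt d$. The three cases give $d\leq56$, $61$ and $88$. In the third case $p$ is odd, and no such $d$ exists. So $d\in\{18,25,28,45,60\}$. For $d=45$ we have $\delta=15/16$ and $k<12\beta_0$. For $d=60$ we have $b\leq65/14$. This leaves $5d,5e,5f$.

\smallskip
\emph{Case 2: $V$ has Witt index one and the complement of a root is isotropic.} Then $M=U\oplus K$, and the form vanishes on a mirror through the cusp. By Looijenga \cite[Corollary 5.11]{Lo}, the hyperbolic lattice $K$ is $2$-reflective. As $K$ is anisotropic, its $2$-reflections generate a subgroup of finite index. The anisotropic even lattices with this property have determinants $28,60$ in rank $4$ \cite{Vi}, and $12,20,24,36,44,108$ in rank $3$ \cite{Ni}. The last is not maximal. For determinants $60$, $20$, $44$, the lattice $M_2$ and the triple are
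\[
HEE(2),\ (\tfrac{60}7,\tfrac{16}5,\tfrac{16}3);\qquad HE[2],\ (\tfrac{28}3,\tfrac{16}7,\tfrac{48}7);\qquad HE[-2],\ (\tfrac{92}{15},\tfrac{48}{23},\tfrac{96}{23}).
\]
In each case (II) fails. This leaves $4g,3e,3f,3g$.

\smallskip
\emph{Case 3: $n=3$ and the complement of a root is anisotropic.} Let $\mathcal S$ be the set of primes where $V$ has Witt index one. It consists of an even number of prime divisors of $d$ and contains every $p$ with $p^2\mid d$. Moreover $d$ is a square in $\QQ_p$ for some $p\in\mathcal S$.

For odd $p$, let $\chi(p)$ be the character of $\QQ(\sqrt d)$. The pair $(u,s)$ is $(5,\chi(p)p^{-2})$, $(4,\pm p^{-2})$ or $(3,-\chi(p)/p)$ when $p$ divides $d$ to order $0$, $1$ or $2$. In the middle case the sign is negative exactly for $p\in\mathcal S$. The lattice $M_2$ is $H^2[2\ep]$, $HE[2\ep]$, $H^2[\ep]$ or $H[\ep,\ep,\ep]$. With $x_+=\max(x,0)$, Proposition \ref{sys} implies
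\begin{equation}\label{ineq}
1\leq\begin{cases}
\frac98b+\max(\frac12c-\frac34a,\ \frac32c-\frac54a)&d\equiv2\bmod4,\\[2pt]
\frac34b+c-\frac{15}{16}a+\frac58(b-\frac38a)_+^2&d\text{ odd},\\[2pt]
\frac34(b-a)+c+\frac34(b-\frac14a)_+^2&d\equiv4\bmod16,\\[2pt]
\max(\frac34(b-a)+c,\ b-\frac38a)+\frac3{\sqrt{32}}(2b-a)_+&d\equiv12\bmod16 .
\end{cases}
\end{equation}
The first line comes from (II). For the middle lines, drop $a\mu$ from (S$_\pm$) and substitute in (O). The last line bounds the eigenvalue of the system (O), (S$_1$).

Let $d_6$ be the part of $d$ made of the primes $2$ and $3$. For $p\geq5$ dividing $d$ to order $e=1$ or $2$, put $x_p=p^{-1/2}$ or $1/(p+1)$, and $y_p=p^{-e/2}(1+p^{-1})/(1+p^{-2})$. With $3$-adic densities,
\[
a\geq\frac{24\,\delta}{\sqrt{d_6}}\prod x_p,\qquad b\leq\frac{54\,\delta_0}{5\sqrt{d_6}}\prod y_p,\qquad c\leq\frac{81\,\delta_1}{5\sqrt{d_6}}\prod y_p .
\]
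So \eqref{ineq} forces $\prod y_p>1/30$, while $y_p<0.52$ and $y_p\to0$. Substituting the finitely many remaining $d$ in these bounds leaves $d=36$, $d=100$ and the following eight values. We give the exact triples for all possible $\mathcal S$.
\[
\renewcommand\arraystretch{1.25}
\begin{array}{r|l@{\qquad}r|l}
63&(\frac{32}{15},2,\frac34)&132&(\frac{144}{61},\frac{10}9,\frac{25}{18}),\ (\frac{48}{25},\frac23,\frac43)\\
68&(\frac83,\frac43,\frac32)&150&(\frac{96}{65},\frac23,\frac43),\ (\frac{24}{13},\frac43,\frac53)\\
90&(\frac{112}{65},\frac{12}7,\frac47),\ (\frac{28}{15},\frac87,\frac67)&252&(\frac{128}{125},\frac34,\frac12)\\
98&(\frac{48}{25},\frac43,\frac43)&420&\text{four triples with }a>1.1,\ b\leq\frac23,\ c\leq\frac89
\end{array}
\]
None of them satisfies Proposition \ref{sys}. The values $36$ and $100$ give $3h$ and $3i$.
\end{proof}

\section{Non-maximal 2-reflective lattices}\label{S5}
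In this section $V$ is one of the spaces of Table \ref{T1} other than $3a$. All lattices are assumed to have roots. A lattice with no solution \emph{fails}, and then so do its sublattices.

\subsection{Odd primes}
Let $M$ be maximal at the odd prime $p$, with a solution $\beta$. Let $k',k_0',k_1'$ be $k,k_0,k_1$ divided by their $p$-adic densities. For a sublattice of $p$-power index $z_p$, with densities $\delta,\delta_0,\delta_1$, equation \eqref{eq} becomes
\begin{equation}\label{oddeq}
z_p\beta(r)+k'\delta=k_0'\delta_0+k_1'\delta_1 .
\end{equation}
Write $M_p=HK$. A sublattice of index $p$ is $H(p)K$, or $[\ep,-p^2\ep]K$, or has the same unimodular constituent as $M_p$. The last kind needs $p\mid\det M$.

For a lattice of level $p$, the numbers $s$ and $\tau$ are $z_p$ times those of $M_p$, by \eqref{poisson}. So \eqref{oddeq} holds for one, or equivalently every, proper sublattice of level $p$ if and only if
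\begin{equation}\label{E}
k'=k_0'+k_1'\qquad\text{at every root}.
\end{equation}

\begin{lemma}\label{three}
Let $p=3$ and assume \eqref{E}. Choose $r$ with $\beta(r)>0$ and put $y=k_1'\tau/\beta(r)$, with $\tau$ taken for $M_3$.
\begin{enumerate}
\item If $-1/5\leq y<1$, then \eqref{oddeq} holds at all roots exactly for the sublattices satisfying $(3)$ or, when $u$ is even, $(3;-9)$.
\item If $y=1$, $u_1=1$ and all roots are ordinary, it holds exactly for those satisfying $(9)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho_1,\rho_2$ be the values of $s/z_3$ and $\tau/z_3$ for the sublattice, divided by those for $M_3$. By Lemma \ref{odd} and \eqref{E}, equation \eqref{oddeq} is $z_3\beta(r)+(2k_0'-k_1')s=k_1'\tau$, with the $s$ and $\tau$ of the sublattice. That is, $1=(1-y)\rho_1+y\rho_2$.

Counting ranks, $|\rho_i|$ is $3^{-\lceil N_i/2\rceil}$ or $3^{-\lfloor N_i/2\rfloor}$ as $u_{i-1}(M_3)$ is odd or even. By \eqref{poisson}, $\rho_i=1$ if $N_i=0$. This proves (2). In (1) the equation forces $\rho_1=1$. So $N_1=0$, or $u$ is even and there is a single block $[9\ep]$, whose sign must be that of $[-9]$. In both cases $\rho_2=1$, and the equation holds at all roots.
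\end{proof}

\begin{proposition}\label{oddprop}
Outside $3a$, Theorem \ref{main} holds for lattices maximal at $2$.
\end{proposition}
\begin{proof}
For $n\geq6$, all sublattices of odd prime index are rooted and fail by Theorem \ref{wang}, except $H(3)K$ in $7c$ and $6e$, $H(5)K$ in $6c$, and those of index $3$ in $6b$.

In general, let $f,f_0,f_1$ be the factors by which the three densities change. In index $p$, equation \eqref{oddeq} reads
\begin{equation}\label{idx}
(p-1)\beta(r)=k_0(f_0-1)+k_1(f_1-1)+k(1-f).
\end{equation}
For $n\leq5$, normalize $\beta(r)=\max\beta=1$. Then $k_0+k_1=k+1$ and $k\leq54$. Moreover $k\leq15$ if $u\leq5$ at some $p\geq5$.

\emph{The primes $p\geq5$.} Consider $[\ep,-p^2\ep]K$. If $u\geq6$, then $f_0,f_1\leq1+2/(p^2-1)$ and $1-f\leq1/(p^2-p+1)$. If $u=5$, the bounds are $1+1/(p-1)$ and $2/(p^2+1)$. This excludes $p\geq7$. For $p=5$ at most one of $f_0,f_1$ exceeds $1$, and in every row the right side of \eqref{idx} is less than $4$. Replacing a block $[p\ep]$ by $[p^3\ep]$ changes $z_p$ and no density, so it also fails. By enlarging blocks, only lattices of level $p$ remain.

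For odd $u$, condition \eqref{E} says $(2k+\beta(r))s=-\beta(r)$ for all $r$. This holds exactly for $p=5$ in $6c,5e,4d,4e,3b,3c$. For $u=6$ it implies $1\leq(k+1)/(p^2+1)+k/(p^3-1)$. This leaves $4a$ with $p=5,7$ and $4c$ with $p=5$, where substitution shows that \eqref{E} is false. For $u=4$ we are in $3d$ with $p=5$, where it is true.

\emph{The prime $3$.} In $5b,5e,5f,4e,4g$, none of the three sublattices of index $3$ satisfies \eqref{idx}. In $5a,4c,3f$, a sublattice of index $3$ can satisfy it only if $\beta_1=3\beta_0$, which we now assume. Then \eqref{E} holds in all the remaining spaces. For $\beta_0=1$ both sides equal $81/2$ in $7c,6b,6e,5a,5c,4a,4c$, equal $27/2$ in $5d,4b,4d,4f$, $3b$--$3f$, and equal $15/2$ in $3g$ and $9/2$ in $3h$.

Apply Lemma \ref{three}. At a split root $y=0$. In the spaces without split roots,
\[
\begin{array}{c|ccccc}
&6b,5d&4b,3b&4d&3g&4a,3c,3e\\ \hline
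y&1/13&-1/5&1/4&3/5&1
\end{array}
\]
This gives the entries of Table \ref{T1}. In $3h$ a proper sublattice of level $3$ has no roots.

\emph{Both primes.} In $4d,3b,3c$, condition \eqref{E} at $5$ needs $k=12$, whereas $k\leq6$ in index $3$. In $3d$, index $3$ gives $k=3$ and $k_0=6$ at a split root, which violates \eqref{E} at $5$.
\end{proof}

\subsection{The six spaces with $a=2b=2c$}
\begin{proposition}\label{six}
Theorem \ref{main} holds in $6a,4b,5a,3f,4c,3b$.
\end{proposition}
\begin{proof}
Until Step 3, let $M$ be maximal at odd primes, so that $\alpha=\nu=0$. Put $P=4b\gamma/z$, $T_j=4bg(j/8)/z$ and $W=\sum i^{-j}T_j$. Then $X/z=1+\re P-W$. By \eqref{poisson}, $P=P^0\varphi(4)$ and $T_j=T_j^0\varphi(8j)$, with
\[
\renewcommand\arraystretch{1.25}
\begin{array}{c|cccccc}
&6a&4b&5a&3f&4c&3b\\ \hline
P^0&-1&-1&-1+i&-1+i&2i&2\ee(\frac18)\\
T_j^0&-\frac1{16}&\frac18&\frac18\ee(\frac{3j}8)&\frac14\ee(-\frac j8)&\frac14i^j&\frac14(1+i^j)
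\end{array}
\]
Blocks $H(2^j)$ and $E(2^j)$ have real $\varphi$. The pair $(\varphi(4),\varphi(8j))$ is
\[
\bigl(\tfrac{1+i^{-\ep}}2,\,0\bigr),\qquad\bigl(\tfrac12\ee(-\tfrac\ep8),\,\tfrac{1+i^{-\ep j}}2\bigr),\qquad\bigl(\tfrac{1+i^{-\ep}}4,\,\tfrac12\ee(-\tfrac{\ep j}8)\bigr)
\]
for $[4\ep]$, $[8\ep]$, $[16\ep]$, and half the second pair for $[32\ep]$. By ``parity'' we mean that $u_1+u_3+\cdots$ and $u_2+u_4+\cdots$ are determined modulo $2$ by $V$. Let $B$ be the sum of the constituents of scale at least $8$.

\smallskip
\emph{Step 1: a solution forces $X=0$.} Equation (S$_+$) would force $\beta=0$, so $S_+$ is empty. If $\theta=0$, then $S_-$ is empty by Lemma \ref{two}, and the system is $X\beta=0$.

Suppose $\theta\neq0$. Then $u_1$ is odd, $W=0$, there is no block $[4\ep]$, and $N_3\geq1$. By parity, $\Pi:=|P^0|^22^{-N_2}\leq1/2$. If there is a block $[2\ep]$, then $X=z$. Otherwise $|\re P|=\sqrt{\Pi/2}$. In that case $\Pi=1/2$ occurs only in $4c$ with $B=[16\ep]$, where $\theta\neq0$ gives $\ep\equiv1\bmod4$ and $\re P=1/2$. So always $X/z>\max(\frac12,\frac32\Pi)$.

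If $u=0$, then (S$_1$) gives $X/z\leq2|T_1|\leq1/2$. If $u>0$, then (S$_-$) gives $\beta_0>0$ and $z\beta_-\leq3b\sigma\beta_0$, and (O) gives $X\beta_0=2b|\theta|\beta_-$. By \eqref{poisson} and $N_1+N_3\geq2N_2$,
\[
X/z\leq24b^2\sigma|g(\tfrac18)|/z^2\leq\tfrac32\Pi .
\]
Both cases are contradictions.

\smallskip
\emph{Step 2: the lattices with $X=0$.} Suppose first that there is a block $[4\ep]$. Then $W=0$ and $\re P=-1$. So there is no block $[2\ep]$, and $2^{N_2}\leq|P^0|^2$. Parity excludes $3b$. We get $(4;4\omega)$ in $5a,3f,4c$, and $(4;4\omega,4\omega')$ in $4c$.

Suppose next that the level divides $8$. In the first four spaces $X/z=1-\varphi(4)$, which gives $(4)$. In $4c$ and $3b$ we always have $X=0$.

Otherwise $N_2>N_3\geq1$, and $X=0$ implies $2^{N_3/2}\leq|P^0|/\sqrt2+4|T^0_1|$. This leaves three possibilities.
\begin{itemize}
\item $N_3=1$ in $5a,3f,4c$, or $N_3=2$ in $3b$. Parity gives a block $[2\ep]$, so $P=0$, while $|W|<1$.
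\item $N_3=2$ in $3f,4c$, or $N_3=3$ in $3b$. Here $|\re P|$ and $|W|$ are at most $1/2$. Further, $\re P=-1/2$ requires $B$ to be $[16\ep]$, binary of scale $16$, or $[32\ep]$, and then the formulas for $\varphi$ give $W=0$.
\item $N_3=1$ in $3b$, with a block $[8\ep]$. If $\ep\equiv3\bmod4$, then $W=1$ and $\re P=0$. If $\ep\equiv1\bmod4$, then $W=0$, and $P=-1$ exactly under $(4;40)$.
\end{itemize}
Only the last gives $X=0$, namely under $(8;8\omega)$ and $(4;40)$.

All the lattices found have $\theta=0$. They have no root in $S_\pm$, since such a root makes $u_1$ odd and $P\in\RR(1+i)$. Hence every nonzero non-negative class function is a solution for them.

\smallskip
\emph{Step 3: odd primes.} Pass to a sublattice of index $p$ allowed by Proposition \ref{oddprop}, and divide the equations by $1-f_0/p$. This replaces $X$ by $z$, and
\[
\nu\ \text{ by }\ \frac{2b(f_0-f)}{p-f_0},\qquad\alpha\ \text{ by }\ \frac{b(f_0+f_1-2f)}{p-f_0}.
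\]
For $p=3$ the new pair $(\nu,\alpha)$ is $(\frac{32}{13},\frac6{13})$ in $5a$, $(\frac{16}7,\frac27)$ in $4c$, $(\frac85,-\frac25)$ in $3f$, and $(4,0)$ in $4b,3b$. In $4c$ and $3f$ it is the same for $H(3)K$ and $[1,-9]K$. For $p=5$ in $3b$ it is $(\frac43,\frac43)$. In type I a solution requires
\[
(z-\alpha+\lambda\nu)(z-\nu v)=\nu^2v(1-\lambda),\qquad v=\lambda+z\im P/(2b).
\]

In $5a$, in $4c$, and in $3b$ with $p=5$, the lattices of Step 2 with $z=2$ fail. Indeed (II) is false for them, and those of type I have $\lambda=\frac14$ and $v=\frac5{16},\frac38,\frac14$ respectively.

In $3f$ we have $\im P\in\{0,1\}$. The equations leave only the maximal lattice and the lattice with $u=0$, $z=2$. Both have solutions, and this is the condition $(\el)$.

In $4b,3b$ with $p=3$, type II gives $z=4s$ and type I gives $z^2=16\lambda+z(z+4)\im P/4$. If $\im P\neq0$, we are under $(8;8\omega)$, where $|P|\leq1$, $z\geq4$ and $16\lambda\leq z^2/4$. This is impossible. So in both types $N_1$ equals its value for the maximal lattice. This is $(\el)$ in $4b$ and $(\el;2)$ in $3b$, and the solutions are non-negative because $\nu>0$.

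In the surviving cases \eqref{E} holds. The other $3$-parts allowed by Proposition \ref{oddprop} have $\rho_1=\rho_2=1$ in the proof of Lemma \ref{three}, so they have solutions too.
\end{proof}

\subsection{The other spaces}
A sublattice of index $2$ in $M_2$ is of the \emph{first kind} if it contains $R$, and of the \emph{second kind} otherwise. Assume $u\geq4$, or $u\geq2$ in type I, and write $M_2=HK$. The first kind consists of $H(2)K$ and $[1,-1]K$, which are isomorphic in type I. It multiplies $z,\gamma,\theta,X$ by $2$ and $\lambda$ by $4$. The second kind keeps $\lambda$, and replaces $R$ by its intersection with the sublattice.

\begin{lemma}\label{index2}
\begin{enumerate}
\item Let $M_2$ be of type II and satisfy \textup{(II)}. Then $H(2)K$ satisfies \textup{(II)} if and only if $\alpha=0$. If $[1,-1]K$ has a solution, then $\alpha\bigl(\alpha(1-4s)+3\nu s\bigr)=0$. It has none if $\alpha=0$, $\nu\neq0$ and $s<0$.
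\item Let $M_2$ be as in \textup{(1)}, or maximal of type I with $S_1$ empty. A sublattice of the second kind and the same type which has a solution has the same $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $H(2)K$, the number $s$ doubles. For $[1,-1]K$ we have $\lambda=v=v_1=4s^2$. After eliminating $X$ the equations are
\[
2(\alpha+\nu s)\beta_1=\nu(1+2s)\beta_0,\qquad\bigl(\alpha(1-4s)+2\nu s(1+2s)\bigr)\beta_0=4s^2\nu\beta_1 ,
\]
and the claims follow.

(2) In type II, $s$ is unchanged. In type I, split roots of the sublattice keep their class in $M_2$, and averaging over $\Orth(M_2)$ preserves $\mu/\beta_0$. Compare the two equations (O).
\end{proof}

\begin{proposition}\label{rest}
Theorem \ref{main} holds in all the remaining spaces other than $3a$.
\end{proposition}
\begin{proof}
In (a)--(d) the lattices are maximal at odd primes.

(a) \emph{The spaces $7a$--$7e$, $6b$--$6e$, $5c$.} All sublattices of index $2$ in these maximal lattices, and in $2U\oplus(A_3\oplus2A_1)(-1)$, are rooted. Theorem \ref{wang} settles every case except $7a$.

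In $7a$, the $2$-elementary lattice with $u=0$ has $X=4$, $\theta=-\frac1{128}$ and $v=v_1=\frac{119}{128}$. It satisfies (S$_1$), and all $2$-elementary lattices are its overlattices. By \eqref{rel}, any other lattice lies in the sum of a maximal lattice and one of $[2\ep]$, $[4\ep]$, $H(4)$, $E(4)$. Such a sum is rooted: either $u\geq6$, or it is $H^2[\ep,\ep,\ep]$ plus $H(4)$ or $E(4)$, and $[\ep,\ep,\ep]$ represents $1$ or $5$. So it fails.

(b) \emph{The spaces $5b,4a,4g,3e,3g$.} Here $\alpha=0$, $\nu\neq0$ and $s<0$. A sublattice of type I has a vector $x\in R$ with $q(x)$ odd. It therefore lies in $\{y:\langle x,y\rangle\text{ even}\}\cong[1,-1]K$, and fails.

In type II the equation is $1=x\rho_1+\rho_2$. Here $\rho_2=-4b\xi/z$, and $\rho_1\in\{\pm1,\pm\frac12,\dots\}$ is $s/z$ divided by its value for $M^0$. One of $\gamma,\eta$ vanishes, so \eqref{poisson} and parity give
\[
\begin{array}{c|cccc}
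&5b&4a&4g,3e&3g\\ \hline
x&2/3&9/5&1/3&6/5\\
\max|\rho_2|&2/3&4/5&2/3&1/5
\end{array}
\]
The case $\rho_1=1$ consists of the lattices obtained by replacing copies of $H$ by $H(2)$. They satisfy (II) by Lemma \ref{index2}.

Let $\rho_1\leq1/2$. This is impossible in $4g,3e,3g$. In $5b$ it forces $\rho_1=\frac12$ and $\rho_2=\frac23$. So $M_2$ is a lattice of level $2$ plus $[8\ep]$, with $s<0$ and $\gamma<0$, and this is $(2;-8)$. In $4a$, $\rho_1=\frac12$ needs $\rho_2=\frac1{10}$, but the level divides $8$ and $\rho_2\in\{0,\pm\frac45\}$. Finally $\rho_1\leq\frac14$ needs $\rho_2=\frac45$ and $\rho_1=\frac19$, which is impossible.

(c) \emph{The spaces $5e,5f,4e,4f,3c,3d,3h,3i$.} These are of type I with $S_1$ empty. Consider the sublattice of the first kind.
\begin{itemize}
\item In $5e$ the system (O), (S$_1$) is nonsingular.
\item In $4e,3c$ we have $\nu<0$, and (S$_1$) forces $\beta=0$.
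\item In $5f,4f,3d$ it has $v_-=\frac23v^0$ and $v_1=\frac18+\frac43v^0$, where $v^0$ belongs to $M^0$. From $b=6$ and $a(\frac{15}{16}+3v^0)=12$, equations (S$_1$) and (S$_-$) give $\beta_0+\beta_1=0$.
\item In $3h,3i$ it has $u=0$, $\gamma=-\frac{1+i}8$, $\theta=-\frac18$ and $v=v_1=\frac58$. Equation (S$_1$) holds in $3h$ and not in $3i$.
\end{itemize}
For a further sublattice of index $2$ in $3h$, equation (S$_1$) reads $2+2\theta=\im\gamma-5\xi$. Such a lattice has either $\theta=\eta=0$ and $|\gamma|=\frac14$, or $\theta=-\frac14$, $\eta=0$ and $\gamma\in\{0,-\frac{1+i}4\}$. So it fails.

Sublattices of the second kind and type I occur in $5f,4e,4f,3h,3i$. They have $X\geq2$, whereas $M^0$ has $X\leq1$, so they fail. Those of type II have $s=\pm\sigma$ and, in the order of the eight spaces,
\[
X=\tfrac{75}{31},\ \tfrac54,\ \tfrac43,\ 2,\ 3,\ \tfrac72,\ 1,\ \tfrac32 .
\]
Equation (II) holds only for $HE[-2,-2]$ in $4e$ and $HE[28]$ in $3c$.

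(d) \emph{These two lattices, and the spaces $5d,4d$.} Here $\alpha>0$ and $\alpha(1-4s)+3\nu s>0$, so the first kind fails. The second kind strictly increases $X$, so it fails too.

(e) \emph{Odd primes.} By Proposition \ref{oddprop}, only $4a,4e,3c,3e,3g$ need attention. The lattices $HE[-2,-2]$ and $HE[28]$ have $k=8$, so they violate \eqref{E} at $5$. At $3$, the $2$-reflective lattices of index $2$ have
\[
\renewcommand\arraystretch{1.25}
\begin{array}{c|cccc}
&4a&3c&3g&3e\\ \hline
(k,k_0,k_1)&(25,\frac{28}5,\frac{102}5)&(8,\frac32,\frac{15}2)&(6,\frac35,\frac{32}5)&(9,\frac{10}3,\frac{20}3)
\end{array}
\]
The first three satisfy \eqref{E}, with $y=\frac35,\frac34,\frac25$, and Lemma \ref{three} applies. For the last, all sublattices of index $3$ violate \eqref{idx}. In $4a$, the lattice of level $2$ and index $4$ behaves like that of index $2$, by Lemma \ref{index2}.
\end{proof}

\section{The space of Siegel modular threefolds}\label{S6}
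It remains to treat $3a$, where $k_2\neq0$. The maximal lattice has the triple $(32,8,16)$. Let $M_p$ have a root $r$ and level dividing $N$, where $4\mid N$ if $p=2$. The projection of $M_p^\vee$ to $r^\perp$ has $Nq$ integral, so it lies in a maximal lattice for $Nq$. Dualizing gives
\begin{equation}\label{minimal}
M_p\supset H(N)^2[1].
\end{equation}

\begin{proposition}\label{siegel2}
A lattice in $3a$ which has roots and is maximal at odd primes is $2$-reflective if and only if it satisfies $(16)$ or $(8;-16)$.
\end{proposition}
\begin{proof}
For $H(16)^2[1]$ and $\beta=1$ we have $k=\frac12$, $k_0=k_1=0$ and $k_2=\frac32$. With \eqref{minimal} this settles $(16)$.

If $M_2=K[-16]$ with $K$ of level dividing $8$, then $M$ is the complement of a dual vector $w$ with $q(w)=\frac14$ in a lattice of the space $4c$ with $2$-part $KH(8)$. That lattice has the solution $\beta=1$, and only mirrors orthogonal to $w$ meet $w^\perp$. The restricted form is $2$-reflective.

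Conversely, let $\beta$ be a solution. Call $w\in M_2^\vee$ \emph{deep} if $\langle w,x\rangle$ is odd for some $x\in M_2$ with $q(x)\in8\ZZ_2$ and $\langle x,M_2\rangle\subset8\ZZ_2$. Add a multiple of $x$ to a root $r$, and rescale by a unit in $1+4\ZZ_2$ to get a root $r'$. Then $r'$ is equivalent to $r$: use Witt's theorem if $r$ is ordinary, and the reflection in $r+r'$ if $r$ is split. Hence $\delta_0(\beta,w)=\delta(\beta)$ at $2$.

Adding multiples of $x$ to $w$, we can make $q(w)$ any element of its class modulo $\ZZ_2$. We can also multiply it by unit squares. So let $q(w)=m\in(0,\frac14)$ be rational, with squarefree odd numerator $l$ and denominator a power of $2$. Approximate $w$ by a vector of $M^\vee$. Restricting the form to $w^\perp$ gives $k_0(w)=k$ if $m$ is not a square. It gives $k_0(w)\leq k$ whenever $w^\perp$ is not a mirror. By \eqref{k} and \eqref{kt},
\[
\frac{k_0(w)}k=\frac{\pi^2}{32\sqrt m}\prod_{p\mid l}\Bigl(1+\frac1p\Bigr)\prod_{p\nmid2l}\Bigl(1-\Bigl(\frac mp\Bigr)p^{-2}\Bigr).
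\]
The values are
\[
\renewcommand\arraystretch{1.25}
\begin{array}{c|cccc|cccc|c}
m&\frac1{32}&\frac3{32}&\frac5{32}&\frac7{32}&\frac1{64}&\frac3{64}&\frac5{64}&\frac7{64}&\frac7{256}\\ \hline
k_0/k&2&\frac43&\frac67&\frac45&2&2&\frac32&1&2
\end{array}
\]
Apply this to the dual generator of a block, which is never proportional to a root for the blocks below. No overlattice of $M_2$ has a block $[8\ep]$, a block $[16\ep]$ with $\ep\not\equiv7\bmod8$, or a block $[64\ep]$. By \eqref{rel}, either the level divides $16$, or $M_2=K[-16]$. In the second case suppose that the level of $K$ does not divide $8$. Then $q$ takes on $K^\vee$ a value with denominator $16$ or $32$. Adding this vector to the dual generator of $[-16]$ gives a deep vector, not proportional to a root, with $q=l/64$ and $l\not\equiv7\bmod8$. This is a contradiction.
\end{proof}

\begin{proposition}\label{siegel}
Theorem \ref{main} holds in $3a$.
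\end{proposition}
\begin{proof}
Let $M$ have odd index $z'>1$ in a lattice $M'$ which is maximal at odd primes. Passing from $M'$ to $M$ multiplies $k,k_0,k_1,k_2$ by $f/z'$, $f_0/z'$, $f_1/z'$, $h/z'$. Here $h$ is the product over odd $p$ of $(1+1/p)^{-1}\sum_{x\in\QQ_p/\ZZ_p}g_{r^\perp}(x)$, the normalized density of the isotropic cone.

Eliminate $k_2$ between the two equations \eqref{eq}. We find that $\beta$ is a solution for $M$ if and only if it is one for $M'$ and also satisfies the equations without $k_2$ for the \emph{reduced triple}
\[
(a,b,c)=\frac{\bigl(32(f-h),\ 8(f_0-h),\ 16(f_1-h)\bigr)}{z'-h}.
\]
In particular the system of Proposition \ref{sys} for the reduced triple is a necessary condition.

\smallskip
\emph{Step 1: $M_2$ maximal.} Igusa's forms of weights $5$ and $30$ show that every $(\beta_0,\beta_+)$ satisfies \eqref{eq} for $M'$. The reduced system is
\[
(1+\tfrac5{32}a)\beta_+=(\tfrac32b-\tfrac{15}{16}a)\beta_0,\qquad(1+\tfrac{15}{16}a-\tfrac34b-c)\beta_0=(\tfrac14b-\tfrac5{32}a)\beta_+ .
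\]
It gives the following table.
\[
\renewcommand\arraystretch{1.25}
\begin{array}{c|l|l|l|l}
&M_p&h&\text{reduced triple}&\beta_+/\beta_0\\ \hline
1&HH(3)[1],\ H(3)^2[1]&\frac32,\ 3&(-\frac{32}5,-4,-2)&\text{any}\\
2&H[1,1,-9]&1&(0,2,-2)&3\\
3&H[1,-1,9],\ H(9)^2[1]&1,\ 9&(-\frac{16}5,-1,-2)&3\\
4&H[1,3,-27]&\frac32&(-\frac{32}{25},-\frac45,\frac25)&0\\
4'&H(3)[1,3,-27]&3&(-\frac85,-1,\frac14)&0\\
&H[1,-3,27]&\frac32&(-\frac{32}{25},-\frac45,-\frac45)&\text{none}\\
5&HH(5)[1],\ H(5)^2[1]&\frac53,\ 5&(-\frac{64}{13},-2,-4)&7\\
6&HH(7)[1],\ H(7)^2[1]&\frac74,\ 7&(-\frac{96}{25},-\frac43,-\frac83)&4
\end{array}
\]

Let $p\geq5$. For $HH(p)[1]$ the reduced triple is $\bigl(-\frac{32(p-1)}{p^2+1},-\frac8{p-1},-\frac{16}{p-1}\bigr)$, and the system is singular only if $p(p-3)(p-5)(p-7)=0$. For $H[1,\ep,-p^2\ep]$ we have $h=1$. Its triple is $(-\frac8{13},\frac12,-\frac23)$ or $(0,-\frac13,1)$ for $p=5$, and satisfies $|a|\leq\frac{16}{75}$, $|b|\leq\frac29$, $|c|\leq\frac49$ for $p\geq7$. There is no solution. The lattice $H[1,p\ep,-p^3\ep]$ has the same $f,f_0,f_1,h$ as an overlattice of index $p$, so it fails. Only $(5)$ and $(7)$ remain.

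Let $p=3$. For the same reason $H[1,\ep,-81\ep]$ and $H[1,3\ep,-243\ep]$ fail. All lattices of level dividing $9$ have solutions, by \eqref{minimal}. Any other $2$-reflective lattice has $M_3=K[-27]$ with $K$ of level dividing $9$, and has $\beta_+=0$. A block $[9\ep]$ would force $\beta_+=3\beta_0$. So we get $(3;-27)$, which is rows $4$ and $4'$.

Two odd primes cannot occur together. Indeed the ratios in the table conflict, except for row $1$ combined with row $5$ or $6$, and there the first equation is false at the required ratio.

\smallskip
\emph{Step 2: index $2$ at the prime $2$.} The sublattices are $H^2[4]$, $HE[20]$ and $HH(2)[1]$. It suffices to test the triples $1$--$6$. For the first two lattices $X=2+b/4$ and $s=\pm\frac14$. Equation (II) holds only for $HE[20]$ with row $1$. For $HH(2)[1]$, put $m=(12\beta_0+4\beta_1+3\beta_+)/16$. The system is
\[
2\beta_++am=b\beta_0,\quad 2\beta_1+am=\tfrac b2(3\beta_0+\beta_1),\quad 2\beta_0+am=c\beta_0+\tfrac b4(\beta_0+2\beta_1+\beta_+).
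\]
Row $1$ gives $\beta_+=\beta_0+2\beta_1$. Rows $2$ and $5$ give $(\beta_0,\beta_1,\beta_+)$ proportional to $(1,3,1)$ and $(1,3,5)$. Rows $3,4,6$ give no solution.

So a lattice which is not maximal at $2$ has no $3$-adic block $[9]$ or $[-27]$. The lattice $H(3)[1,1,-9]$ lies in lattices of both rows $1$ and $2$, whose solutions conflict. The only odd parts left are those of rows $1,2,5$.

\smallskip
\emph{Step 3: deeper lattices at $2$.} By \eqref{rel}, if the level of $M_2$ does not divide $4$, then $M_2$ lies in the sum of a maximal lattice and $[4\ep]$ or $[2\ep]$. Apart from $H^2[4]$ and $HE[20]$, these sums have $X=z=4$ and $\lambda=\frac14$. They have $v=v_1=\frac12$ and $v=v_+=\frac38$ respectively. A solution requires
\[
(4-\alpha+\tfrac\nu4)(4-\tfrac\nu2)=\tfrac38\nu^2,\quad\text{respectively}\quad(4-\alpha+\tfrac\nu4)(4+\tfrac38a)=(\tfrac38\nu-\tfrac b4)(b-\tfrac34a).
\]
Both are false for rows $1,2,5$. For row $1$, the sublattices of index $2$ in $HE[20]$ fail by the type II case of Lemma \ref{index2}. Indeed $\alpha=\frac25$ and $\alpha(1-4s)+3\nu s=2$, and the second kind changes $X$ from $1$ to $3$.

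A lattice of level $4$ which is not $2$-elementary lies in $HH(4)[1]$. There $v_+=\frac9{16}$ and $v_-=\frac1{16}$, and the system reduces to
\[
(4+\tfrac58a)\beta_+=(b-\tfrac34a-\tfrac1{32}ab)\beta_0,\qquad(4+b)\beta_+=(4+b-c-\tfrac18b^2)\beta_0,
\]
with $\beta_-=\beta_++\frac b2\beta_0$. It has no solution for rows $2$ and $5$. This proves that the conditions in Table \ref{T1} are necessary.

\smallskip
\emph{Step 4: existence.} With maximal odd part, $\beta=1$ is a solution for $HE[20]$ by Proposition \ref{siegel2}. It is also one for $H(4)^2[1]$, where $k=5$ and $k_2=6$. Both satisfy the reduced equation of row $1$; for the second it is $16+\frac52a=0$. With \eqref{minimal} this gives $\{HE[20]\}_2\times(3)$ and $(4)\times(3)$.

Every $2$-elementary lattice in this space contains $H(2)^2[1]$, which has the two classes $S_1$ and $S_+$. Its reduced system is
\[
\beta_+=(1-\tfrac b2)\beta_1,\qquad\bigl(32-16b+a(11-b)\bigr)\beta_1=0 .
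\]
For rows $1,2,5$ it has the solutions $\beta_+/\beta_1=3,0,2$. It remains to see that these satisfy \eqref{eq} when the odd part is maximal. The ratio $3$ does, by the case $(4)\times(3)$. The ratio $1$ does too, by quasi pull-back from $H(2)^2[1,1]$ in the space $4c$ along a split root. By linearity every ratio does.
\end{proof}

Theorem \ref{main} now follows from Theorem \ref{max} and Propositions \ref{six}, \ref{rest} and \ref{siegel}.

\begin{thebibliography}{99}
\bibitem{Br} J. H. Bruinier, \emph{Two applications of the curve lemma for orthogonal groups}, Math. Nachr. 274/275 (2004).
\bibitem{BK} J. H. Bruinier, M. Kuss, \emph{Eisenstein series attached to lattices and modular forms on orthogonal groups}, Manuscripta Math. 106 (2001).
\bibitem{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem{GN98} V. Gritsenko, V. Nikulin, \emph{Automorphic forms and Lorentzian Kac--Moody algebras I, II}, Internat. J. Math. 9 (1998).
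\bibitem{GN18} V. Gritsenko, V. Nikulin, \emph{Lorentzian Kac--Moody algebras with Weyl groups of 2-reflections}, Proc. Lond. Math. Soc. 116 (2018).
\bibitem{Kn} M. Kneser, \emph{Quadratische Formen}, Springer, 2002.
\bibitem{Ku} S. Kudla, \emph{Integrals of Borcherds forms}, Compositio Math. 137 (2003).
\bibitem{LW} J. Li, H. Wang, \emph{Finiteness of strongly reflective modular forms}, arXiv:2611.16819.
\bibitem{Lo} E. Looijenga, \emph{Compactifications defined by arrangements II}, Duke Math. J. 119 (2003).
\bibitem{Ma} S. Ma, \emph{Finiteness of 2-reflective lattices of signature $(2,n)$}, Amer. J. Math. 139 (2017).
\bibitem{Ni} V. Nikulin, \emph{K3 surfaces with a finite group of automorphisms and a Picard group of rank three}, Trudy Mat. Inst. Steklov. 165 (1984).
\bibitem{Si} C. L. Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen II}, Ann. of Math. 37 (1936).
\bibitem{Vi} E. Vinberg, \emph{Classification of 2-reflective hyperbolic lattices of rank 4}, Trans. Moscow Math. Soc. 68 (2007).
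\bibitem{W1} H. Wang, \emph{Reflective modular forms: A Jacobi forms approach}, arXiv:1801.09590.
\bibitem{W2} H. Wang, \emph{The classification of 2-reflective modular forms}, arXiv:1906.10459.
\bibitem{W3} H. Wang, \emph{2-reflective lattices of signature $(n,2)$ with $n\geq8$}, arXiv:2301.11536.
\end{thebibliography}

\end{document}
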